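\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\thesection{\Roman{section}}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\sn}{\mathsf n}
\newcommand{\sg}{\mathsf g}
\newcommand{\XX}{\mathbb X}
\newcommand{\E}{\mathbf E}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Bohr's correspondence principle for the renormalized Nelson model without energy bounds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

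\begin{abstract}
Ammari and Falconi proved that, in the classical limit of the massive renormalized Nelson model, Wigner measures are transported by the Schr\"odinger-Klein-Gordon flow, provided the states have bounded nucleon number and bounded dressed energy. We remove the energy bound. The correspondence holds on the whole phase space $L^2\oplus L^2$ for every family of states whose particle number is tight, with massive or massless mesons and with no compactness assumption. A counterexample shows that tightness cannot be dropped. The proof rests on number estimates for the renormalized dynamics that are uniform in the semiclassical parameter.

\medskip\noindent\emph{Keywords:} Nelson model, classical limit, Wigner measures, Kato smoothing, rough paths.
\end{abstract}
\tableofcontents

\section{Introduction.}

The Nelson model couples non-relativistic bosons, the nucleons, to a quantized Klein-Gordon field of mesons. Its ultraviolet cutoff can be removed after subtracting a divergent self-energy \cite{Ne}. Its classical counterpart is the Schr\"odinger-Klein-Gordon (S-KG) system with Yukawa coupling. Bohr's correspondence principle predicts that the renormalized dynamics reduces to the S-KG flow when the numbers of nucleons and mesons are large.

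Ammari and Falconi proved this in terms of Wigner measures, first with a cutoff \cite{AF14} and then without it \cite{AF}. In \cite{AF} the mesons are massive, the nucleon number is bounded, and the expected free energy of the dressed states is bounded uniformly in the semiclassical parameter. Falconi, Lampart, Leopold and Mitrouskas \cite{FLLM} later obtained a rate of convergence and a norm approximation, for states concentrated near one classical solution of regularity $H^3\oplus\mathcal FH^{5/2}$. Limits in which only the field becomes classical are studied in \cite{GNV,BM}.

On the classical side no energy bound is needed. At least without external potential, the S-KG flow is global on $L^2\oplus L^2$ \cite{CHT,Pe}, which is the space on which Wigner measures are defined. We prove that Bohr's principle holds on all of this space.

Subsection \ref{s:not} fixes the notation, Subsection \ref{s:res} states the results, and Subsection \ref{s:str} describes the method. The quantum estimates are proved in Section \ref{s:q}, the classical ones in Section \ref{s:c}, and the main theorems in Section \ref{s:l}. The appendix contains the estimates on the one-particle propagator.

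\subsection{Notations and general definitions.}\label{s:not}

\begin{itemize}
\item[*] The semiclassical parameter is $\eps\in(0,1)$. We fix $m_0\ge0$ and set $\omega(k)=\sqrt{k^2+m_0^2}$, $v=(2\pi)^{-3/2}(2\omega)^{-1/2}$ and $\langle k\rangle=\sqrt{1+k^2}$.
\item[*] On $L^2=L^2(\R^3)$ let $p=-i\nabla$ and $h=p^2+V$. The nucleon mass is thus $1/2$; other values only change constants. As in \cite{AF}, we assume throughout that
\begin{equation}\tag{$A_V$}\label{AV}
V\in C^\infty(\R^3,\R_+),\qquad \partial^\iota V\in L^\infty\quad\text{for }|\iota|\ge2 .
\end{equation}
We write $x(t)=e^{ith}xe^{-ith}$ and $L=3+p^2+|\nabla V|^2$. The time $T_0\in(0,1]$ is fixed, and small depending on $V$.
\item[*] $\Z=L^2\oplus L^2$ and $\mathcal H=\Gamma_s(\Z)=\bigoplus_n\mathcal H_n$, where $n$ counts the nucleons. The nucleon and meson operators satisfy $[\psi(x),\psi^*(x')]=\eps\delta(x-x')$ and $[a(k),a^*(k')]=\eps\delta(k-k')$. Second quantizations $d\Gamma$ are built from these operators, and so are the number operators $N_1$, $N_2$ and $N=N_1+N_2$. In particular $N_1=\eps n$ on $\mathcal H_n$.
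\item[*] For $\xi=(\xi_1,\xi_2)\in\Z$ let $\mathbf c(\xi)=\psi(\xi_1)+a(\xi_2)$ and $W(\xi)=e^{i(\mathbf c(\xi)+\mathbf c^*(\xi))/\sqrt2}$. Given normal states $\varrho_{\eps_j}$ with $\eps_j\to0$, and a Borel probability measure $\mu$ on $\Z$, we write $\varrho_{\eps_j}\to\mu$ if
\begin{equation}\label{wig}
\lim_j\Tr[\varrho_{\eps_j}W(\xi)]=\hat\mu(\xi):=\int e^{i\sqrt2\Re\langle\xi,z\rangle}d\mu(z)\qquad\text{for all }\xi\in\Z .
\end{equation}
The set of all such Wigner measures of a family $(\varrho_\eps)$ is $\mathcal M(\varrho_\eps)$.
\item[*] We fix $\beta=1/40$ and $\vt=(1-\beta)/2$, and set
\[\mathcal N=\int\langle k\rangle^{-2\beta}a^*(k)a(k)\,dk\le N_2,\qquad \sn=(1+\mathcal N)^{1/2}.\]
The spaces $\Z_\beta=L^2\oplus\langle k\rangle^{\beta}L^2\supset\Z$ and $\Z'_\beta=L^2\oplus\langle k\rangle^{-\beta}L^2$ are dual to each other.
\item[*] $\chi\in C_0^\infty(\R^3)$ is radial and non-increasing, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. The letters $K,K'$ denote elements of $\{1,2,4,\dots\}$. We put $\varphi_1=\chi$, and $\varphi_K=\chi(\cdot/K)-\chi(2\cdot/K)$ for $K\ge2$. For a cutoff $\sigma\in\mathbb N$ let $v^\sigma=\chi(\cdot/\sigma)v$ and $v_K=\varphi_Kv^\sigma$, so that $\|v_K\|_2\le CK$.
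\item[*] $C$ is a large constant and $c>0$ a small one. Both may change from line to line, and neither depends on $\eps$ or $\sigma$.
\end{itemize}

\subsection{The correspondence principle for tight families of states.}\label{s:res}

The Hamiltonian $H_\sigma$ acts on $\mathcal H_n$ as $\eps\mathsf H_n$, where
\begin{gather*}
\mathsf H_n=\sum_{j=1}^n\bigl(h_j+\phi(x_j)+\eps e_\sigma\bigr)+\eps^{-1}d\Gamma(\omega),\\
\phi(x)=\int v^\sigma(k)\bigl(e^{ikx}a(k)+e^{-ikx}a^*(k)\bigr)dk,\qquad e_\sigma=\int\frac{(v^\sigma)^2}{k^2+\omega}\,dk .
\end{gather*}
For fixed $\eps$ and $n$, the operator $\mathsf H_n$ converges in the norm resolvent sense as $\sigma\to\infty$. This is Nelson's theorem in the form \cite[Theorem 2.4]{MM}, which allows $m_0=0$. The direct sum of the limits defines the renormalized Hamiltonian $H_\infty$. The classical equations are
\begin{equation}\tag{S-KG}\label{skg}
i\partial_tu=hu+Au,\qquad i\partial_t\alpha=\omega\alpha+v\int e^{-ikx}|u|^2dx,\qquad A=2\Re\int v\alpha e^{ikx}dk .
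\end{equation}
They generate a global flow $\E(t)$ on $\Z$, see Proposition \ref{p:flow}. Our only assumption on the states is
\begin{equation}\tag{$A_T$}\label{AT}
\lim_{R\to\infty}\limsup_{\eps\to0}\Tr\bigl[\varrho_\eps 1_{(R,\infty)}(N_1+\mathcal N)\bigr]=0 .
\end{equation}
It holds whenever the distribution of $N$ is tight.

\begin{thm}\label{t:main}
Assume \eqref{AV} and $m_0\ge0$. Let $\sigma(\eps)\in\mathbb N\cup\{\infty\}$ tend to $\infty$ as $\eps\to0$; the choice $\sigma\equiv\infty$ is allowed. Let $(\varrho_\eps)$ be normal states on $\mathcal H$ satisfying \eqref{AT}, and put
$\varrho_\eps(t)=e^{-i\frac t\eps H_{\sigma(\eps)}}\varrho_\eps e^{i\frac t\eps H_{\sigma(\eps)}}$.
Then for every $t\in\R$:
\begin{itemize}
\item[(i)] the family $(\varrho_\eps(t))$ satisfies \eqref{AT};
\item[(ii)] for every sequence $\eps_j\to0$ and every Borel probability measure $\mu$ on $\Z$,
\[\varrho_{\eps_j}\to\mu\quad\Longleftrightarrow\quad\varrho_{\eps_j}(t)\to\E(t)_\#\mu\,;\]
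\item[(iii)] $\mathcal M(\varrho_\eps(t))=\{\E(t)_\#\mu:\ \mu\in\mathcal M(\varrho_\eps)\}$.
\end{itemize}
\end{thm}

The statement with no assumption on the states is false, however slowly the nucleon number diverges.

\begin{thm}\label{t:cex}
Let $V$, $m_0$ and $\sigma(\eps)$ be as above, let $t>0$ be small enough, and let $M(\eps)\to\infty$ as $\eps\to0$. There are $\eps_j\to0$ and states $\varrho_{\eps_j}$ without mesons, with $\Tr[\varrho_{\eps_j}N]\le M(\eps_j)$, such that $\varrho_{\eps_j}\to\delta_0$ but $\varrho_{\eps_j}(t)\not\to\delta_0=\E(t)_\#\delta_0$.
\end{thm}

\begin{remark}\leavevmode
\begin{itemize}
\item[*] The standard condition for the existence of Wigner measures is $\sup_\eps\Tr[\varrho_\eps N^\delta]<\infty$ for some $\delta>0$ \cite[Theorem 6.2]{AN08}. It implies \eqref{AT}, so it also suffices for their propagation. The states may have infinite energy, and a macroscopic fraction of the particles may escape to infinite momentum, at any rate, as $\eps\to0$.
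\item[*] Theorem \ref{t:main} contains the correspondence proved in \cite[Theorem I.1]{AF}, whose hypotheses include $\sup_\eps\Tr[\varrho_\eps N]<\infty$. On the sectors where it is non-trivial, the operator $H_{ren}(\sigma_0)$ of \cite{AF} equals $H_\infty-\eps e_{\sigma_0}N_1$. The last term rotates the phase of $u$ by $O(\eps t)$ and does not affect the limit.
\item[*] We obtain no rate of convergence. The exponent $\beta$ is not optimized, and Theorem \ref{t:cex} concerns only the nucleon part of \eqref{AT}. We do not claim that tightness of $N_2$ itself is propagated. The convergence in (ii) nevertheless holds for all $\xi\in\Z$.
\end{itemize}
\end{remark}

\subsection{The method.}\label{s:str}

Without an energy bound, the quadratic form of the dressed Hamiltonian gives no information on the states. We use dispersion instead, and compare the dynamics with the one in which a single nucleon is decoupled. The time integral of the field felt by that nucleon is an operator-valued path of H\"older exponent $\vt\in(1/3,1/2)$, and the counterterm renormalizes its second iterated integral. The a priori estimate for unbounded rough drivers of Bailleul and Gubinelli \cite{BG} (see also \cite{DGHT}) then gives time regularity from unitarity alone. This yields a Kato smoothing estimate for the interacting dynamics, and hence a bound on $\mathcal N$. The argument closes by induction on the number of nucleons.

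Several other ideas are borrowed. Rough paths were applied to a dispersive equation in \cite{Gu}, Kato smoothing was used for a mean-field limit in \cite{FKS}, and frequency dependent time intervals appear in \cite{BGT}. The normal form in Lemma \ref{l:uv} is a truncated Gross dressing, as in \cite{Ne}. The limit is identified through a Liouville equation, following \cite{AN15,AL,AF}.

\section{The quantum system: uniform estimates.}\label{s:q}

\subsection{Decoupling one nucleon.}

Fix $\mathfrak C\ge1$, a finite cutoff $\sigma$, and $1\le n\le\mathfrak C/\eps$. We let $\mathsf H_n$ act on $\widetilde{\mathcal H}_n=L^2(\R^{3n})\otimes\Gamma_s(L^2)$, with no symmetry imposed on the nucleons, and write $U_n(t)=e^{-it\mathsf H_n}$. This group is bounded on each $D(\sn^m)$, locally uniformly in $t$, with a norm that a priori depends on $\sigma$. It satisfies the pull-through formula
\begin{equation}\label{pull}
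U_n(-t)a(k)U_n(t)=e^{-it\omega}a(k)-i\eps v^\sigma(k)\sum_{j}\int_0^te^{-i(t-r)\omega}U_n(-r)e^{-ikx_j}U_n(r)\,dr .
\end{equation}
These facts justify the computations below on $\mathcal S(\R^3)\otimes\bigcap_mD(\sn^m)$. Set
\[\mathbf a^m\Psi=\prod_{i=1}^m\langle k_i\rangle^{-\beta}a(k_i)\Psi\in L^2(\R^{3m})\otimes\widetilde{\mathcal H}_n,\qquad\|\Psi\|_{(m)}=\sum_{i=0}^m\|\mathbf a^i\Psi\| .\]
By normal ordering, $\|\Psi\|_{(m)}$ is equivalent to $\|\sn^m\Psi\|$, uniformly in $\eps$. Until Theorem \ref{t:num} we assume that, for some $T\le T_0$,
\begin{equation}\tag{$H$}\label{H}
\|U_{n-1}(t)\Psi\|_{(3)}\le2\|\Psi\|_{(3)}\qquad\text{for }|t|\le T .
\end{equation}
Constants may depend on $\mathfrak C$, but not on $n$ or $T$. All times lie in $[0,T]$.

Write $x=x_1$. Let $\mathsf H_d=h\otimes1+1\otimes\mathsf H_{n-1}$ and $U_d(t)=e^{-it\mathsf H_d}$, and put $Y(t)=U_d(-t)YU_d(t)$ for an operator $Y$. Let $\phi_K$ be $\phi$ with $v_K$ in place of $v^\sigma$, and $\Phi_K=\phi_K(x)$. The unitary operators $D_t=U_d(-t)U_n(t)$ solve
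\[i\partial_tD_t=\Bigl(\sum_K\Phi_K(t)+\eps e_\sigma\Bigr)D_t .\]

For a parameter $\lambda\ge1$ and $j=0,1,2$ we use the operator norms
\[\|Y\|_{[j]}=\max\bigl\{\|(\sn+\lambda)^mY(\sn+\lambda)^{-m-j}\|:\ m\in\mathbb Z,\ -3\le m\le3-j\bigr\}.\]
All estimates are uniform in $\lambda$. We have $\|Y^*\|_{[j]}=\|Y\|_{[j]}$, $\|YY'\|_{[j+j']}\le\|Y\|_{[j]}\|Y'\|_{[j']}$ and $\|Y\|_{[j+1]}\le\lambda^{-1}\|Y\|_{[j]}$. By \eqref{H}, interpolation and duality, $\|U_d(\pm t)\|_{[0]}\le C$.

A creation or annihilation operator changes $\mathcal N$ by at most $1$. It therefore connects only neighbouring dyadic spectral subspaces of $\sn$, and powers of $\sn+\lambda$ can be moved across it at the cost of a constant. We claim that, with $L$ acting on the variable $x$,
\begin{equation}\label{elem}
\begin{gathered}
\|\Phi_K(t)\|_{[1]}\le CK^{1+\beta},\qquad\|L\Phi_K(t)L^{-1}\|_{[1]}\le CK^{3+\beta},\\
\|\Phi_K(t)L^{-1}\|_{[1]}\le C(K^{\beta-1/2}+\sqrt\eps K).
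\end{gathered}
\end{equation}
By Lemma \ref{a:basic}(iii) we may take $t=0$. The first two bounds follow from that lemma and the usual number estimates. For the third let $K\ge2$ and $F(x,y)=\int v_Ke^{iky}a(k)w(x)\,dk$. The annihilation part of $\Phi_Kw$ is $F(x,x)$. Since $H^2\subset L^\infty$, its norm is at most $C\|(1+p^2)F\|_{L^2_{x,y}}\le CK^{\beta-1/2}\|\sn Lw\|$. The squared norm of the creation part is larger by $\eps\|v_K\|_2^2\|w\|^2$.

\subsection{The first two terms of the Dyson series.}

For an interval $[s,t]$ of length $\tau$ and a real function $f$ on it with $|f|\le1$, define
\begin{gather*}
X_K[f]=-i\int_s^tf(r)\Phi_K(r)\,dr,\qquad X_K=X_K[1],\qquad e_{K',K}=\int\frac{v_{K'}v_K}{k^2+\omega}\,dk\le C,\\
\XX_{K',K}=-\iint_{s<r'<r<t}\Phi_{K'}(r)\Phi_K(r')\,dr'dr-i\eps\tau e_{K',K}.
\end{gather*}

\begin{lemma}\label{l:q}
There is $c>0$ such that, with $\Theta=K^2\tau$ and
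\[q_K=\tau^\vt\min(\Theta,\Theta^{-1})^c+\lambda^{-1}\tau^{1/2}\log^4(2K),\]
we have $\|X_K[f]\|_{[1]}\le Cq_K$ and $\|\XX_{K',K}\|_{[2]}\le Cq_{K'}q_K$.
\end{lemma}
\begin{proof}
We first prove $\|X_K[f]\|_{[1]}\le Cq^0_K$, where $q_K^0$ is $q_K$ with $c=1/100$ and with $\log^3$ in place of $\log^4$. Conjugating by $U_d(s)$, we may take $s=0$. If $\Theta\le1$, then \eqref{elem} gives the bound $C\tau K^{1+\beta}=C\tau^\vt\Theta^{(1+\beta)/2}$.

Let $\Theta>1$. By \eqref{pull} for $U_{n-1}$ we have $iX_K[f]=\mathcal T+\mathcal T^*+\mathcal B$. Here $\mathcal T$ is the free field term of Lemma \ref{a:exch}, and, with $G$ as in \eqref{ker},
\[\mathcal B=2\eps\sum_{j\ge2}\int_0^\tau U_{n-1}(-r)\Bigl(\int_r^\tau f(r')\,\Im G[v_Kv^\sigma]\bigl(r'-r,x(r')-x_j\bigr)dr'\Bigr)U_{n-1}(r)\,dr .\]
The inner integral commutes with $\sn$, and its norm is at most $C\log^3(2K)$ by Lemma \ref{a:cone}. Hence $\|\mathcal B\|_{[0]}\le C\tau\log^3(2K)$.

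The operator $\mathcal T$ preserves the range of $1_{\sn\le\nu}$. So Lemma \ref{a:exch} gives, for every $\nu\ge1$,
\[\|\mathcal T1_{\sn\le\nu}\|\le\|\mathcal T^*1_{\sn\le\nu}\|\le C\tau^{1/2}+C\nu\,\tau^\vt\Theta^{\beta/2-1/42}.\]
Since $1/42-\beta/2>1/100$, the bound on $X_K[f]$ follows.

For $\XX_{K',K}$, split the triangle $\{r'<r\}$ into $2^l$ small triangles and the squares $J^-\times J^+$. Here $J$ runs over the dyadic subintervals of $[s,t]$ of generation less than $l$, and $J^\mp$ are the left and right halves of $J$. With independent random signs $\varsigma_J$, the contribution of one generation is the expectation of
\[X_{K'}\Bigl[\sum_J\varsigma_J1_{J^+}\Bigr]\,X_K\Bigl[\sum_J\varsigma_J1_{J^-}\Bigr].\]
Using \eqref{elem} on the small triangles, we get
\begin{equation}\label{whit}
\|\XX_{K',K}\|_{[2]}\le C\bigl(l\,q^0_{K'}q^0_K+2^{-l}\tau^2(KK')^{1+\beta}+\tau\lambda^{-2}\bigr).
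\end{equation}
Choose $2^l$ of the order of $(2+K^2\tau)(2+K'^2\tau)$, and note that $q_K^0\log(2+\Theta)\le Cq_K$ if $c<1/100$.
\end{proof}

The second term of $q_K$, which contains the vacuum fluctuations, is not summable in $K$. The next lemma recovers decay on regular vectors, and it is here that the counterterm is needed. Let $Y$ stand for $X_K$, with $j=1$ and $\bar K=K$, or for $\XX_{K',K}$ or its adjoint, with $j=2$ and $\bar K=\max(K,K')$.

\begin{lemma}\label{l:uv}
$\|YL^{-1}\|_{[j]}\le C\tau^{j\vt}\bar K^{-c}$.
\end{lemma}
\begin{proof}
In Steps 1 and 2 we prove the bound without the factor $\tau^{j\vt}$. We may assume there that $\bar K$ is larger than any fixed constant.

\emph{Step 1: first order.} Write $a^-(k)=a(k)$, $a^+(k)=a^*(-k)$ and $d_\pm=k^2\pm\omega$. Define
\[Z_K=\sum_\pm\int v_K(k)\,a^\pm(k)\,e^{ikx}\bigl(d_\pm^{-1}-2d_\pm^{-2}k\cdot p\bigr)dk .\]
We have $[p^2,e^{ikx}]=e^{ikx}(k^2+2k\cdot p)$ and $[\phi(x_j),a^\pm(k)]=\pm\eps v^\sigma(k)e^{-ikx_j}$. Hence $\Phi_K=[\mathsf H_d,Z_K]+F_K$, with
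\begin{align*}
F_K={}&\sum_\pm\int v_Ka^\pm(k)e^{ikx}d_\pm^{-2}\bigl(4(k\cdot p)^2+2ik\cdot\nabla V\bigr)dk\\
&-\eps\sum_{j\ge2}\sum_\pm\pm\int v_Kv^\sigma e^{ik(x-x_j)}\bigl(d_\pm^{-1}-2d_\pm^{-2}k\cdot p\bigr)dk .
\end{align*}
On the support of $v_K$ we have $d_\pm\ge cK^2$ and $d_+^{-1}-d_-^{-1}=O(K^{-3})$. Therefore
\[\|Z_KL^{-1}\|_{[1]}+\|F_KL^{-1}\|_{[1]}\le CK^{\beta-1}.\]
Moreover
\begin{equation}\label{ibp}
\int_s^r\Phi_K(r')dr'=-iZ_K(r)+iZ_K(s)+\int_s^rF_K(r')dr',
\end{equation}
so $\|X_KL^{-1}\|_{[1]}\le CK^{\beta-1}$.

\emph{Step 2: second order.} If $K'\ge K^4$, then $e_{K',K}=0$. We integrate first in $r$, and Step 1 and \eqref{elem} give the bound $CK'^{\beta-1}K^{3+\beta}\le CK'^{-1/5}$.

Let $K'<K^4$, and insert \eqref{ibp} in $\XX_{K',K}$. By Lemma \ref{l:q}, the terms containing $Z_K(s)$ and $F_K$ contribute at most $CK^{\beta-1}\log^4(2K)$. What remains is
\[i\int_s^t(\Phi_{K'}Z_K)(r)\,dr-i\eps\tau e_{K',K}.\]
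The contraction in $\Phi_{K'}Z_K$ equals $\eps e_{K',K}$, because its part with $k\cdot p$ vanishes by parity. It cancels the counterterm. The normal ordered product is a finite sum of terms $\mathsf M[\kappa]p^\iota$ with $|\iota|\le1$, where $q=k+k'$ and
\[\mathsf M[\kappa]=\iint\kappa(k',k)e^{iqx}:\!a^{\pm'}(k')a^\pm(k)\!:dk'dk,\qquad|\kappa|\le CK^{-2}v_{K'}(k')v_K(k).\]
For any kernel with this support, $\|\mathsf M[\kappa]\|_{[2]}\le C(KK')^\beta\|\kappa\|_2\le CK^{1/8}\|\kappa\|_2$.

Split $\kappa=\kappa_0+\kappa_1$, where $\kappa_0$ is the part with $|q|\le K^{3/4}$. There $|k'|$ is of order $K$, so $\|\kappa_0\|_2\le CK^{-3/8}$.

On the support of $\kappa_1$ we have $|q|>K^{3/4}$, and also $|q|\ge K'/4$ if $K'\ge8K$. Hence $d:=q^2\pm'\omega(k')\pm\omega(k)\ge q^2/2$. Since $\|\kappa\|_2\le CK'/K$, the kernel $\tilde\kappa=\kappa_1/d$ satisfies $\bar K\|\tilde\kappa\|_2\le CK^{-1/2}$. Now
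\[\mathsf M[\kappa_1]p^\iota=[\mathsf H_d,\mathsf M[\tilde\kappa]p^\iota]-2\mathsf M[q\tilde\kappa]\cdot p\,p^\iota-\mathsf M[\tilde\kappa][V,p^\iota]-\sum_{j\ge2}[\phi(x_j),\mathsf M[\tilde\kappa]]p^\iota .\]
The first term integrates in time to boundary terms. In the last one, a variable of $\tilde\kappa$ is contracted with $\eps v^\sigma1_{|k|\le2\bar K}$, whose $L^2$ norm is at most $C\eps\bar K$. Also $|q|\le C\bar K$. So after multiplication by $L^{-1}$ each term contributes at most $CK^{1/8-1/2}$. Altogether $\|\XX_{K',K}L^{-1}\|_{[2]}\le CK^{-1/4}\le C\bar K^{-1/16}$.

The adjoint $\XX_{K',K}^*$ has the form of $\XX_{K,K'}$, with the order of the times and the sign of the counterterm reversed. The same proof applies, since the contraction also changes sign.

\emph{Step 3: the time factor.} By \eqref{elem} and Lemma \ref{l:q},
\[\|X_K[f]L^{-1}\|_{[1]}\le C\min(q_K,\tau K)\le C\tau^{\vt+c}\log^4(2K).\]
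Here we used $\tau K$ if $\Theta\le\tau^{-\beta/2}$, and $q_K$ otherwise. Insert this bound for the right factor in the proof of \eqref{whit}, with $2^l=\bar K^3$. In all cases we get $\|YL^{-1}\|_{[j]}\le C\tau^{j\vt+c}\log^9(2\bar K)$. A geometric mean of this bound and the one from Steps 1 and 2 proves the lemma.
\end{proof}

For a set $\K$ of dyadic numbers put
\[X^\K_{st}=\sum_{K\in\K}X_K,\qquad\XX^\K_{st}=\sum_{K'\in\K}\sum_K\XX_{K',K},\qquad e^\K=\sum_{K'\in\K}\sum_Ke_{K',K}.\]
We omit $\K$ when it contains all dyadic numbers. The weight adapted to these operators is
\[\sg=\sn+(\log L)^5 .\]

\begin{proposition}\label{p:driver}
Uniformly in $\K$,
\[\|\sg^{-i-1}X^\K_{st}\sg^i\|\le C\tau^\vt\quad(i=0,1,2),\qquad\|\sg^{-i-2}\XX^\K_{st}\sg^i\|\le C\tau^{2\vt}\quad(i=0,1).\]
Moreover, if $f$ is a step function with at most $l$ steps and $\gamma\ge1$, then
\begin{equation}\label{step}
\Bigl\|1_{\sg\le\gamma}\sum_KX_K[f]\Bigr\|\le C\gamma\tau^\vt\log^5(2l).
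\end{equation}
\end{proposition}
\begin{proof}
For dyadic $\lambda$, let $\pi_\lambda$ project on $\{\lambda\le(\log L)^5<2\lambda\}$. Put $P_\lambda=\exp((2\lambda)^{1/5})$. Let $\mathcal Y$ be $X^\K_{st}$, $\XX^\K_{st}$ or an adjoint of these.

Take $K_*=P_\lambda^{C}$ with $C$ large. Then $\sum_{K\le K_*}q_K\le C\tau^\vt$. Using Lemma \ref{l:q} for $\bar K\le K_*$ and Lemma \ref{l:uv} for $\bar K>K_*$, we obtain $\|\mathcal Y\pi_\lambda\|_{[j]}\le C\tau^{j\vt}$.

By \eqref{elem} we also have $\|LYL^{-1}\|_{[j]}\le C\tau^{j\vt}\bar K^7$. So if $\lambda'/\lambda$ exceeds a large constant,
\[\|\pi_{\lambda'}\mathcal Y\pi_\lambda\|_{[j]}\le C\tau^{j\vt}P_\lambda\sum\min\bigl(\bar K^{-c},\bar K^7/P_{\lambda'/2}\bigr)\le C\tau^{j\vt}\lambda'^{-4}.\]
On the range of $\pi_\lambda$ the weight $\sg$ is comparable to $\sn+\lambda$, and $\sn+\lambda\le\sn+\lambda'\le(\lambda'/\lambda)(\sn+\lambda)$ for $\lambda'\ge\lambda$. The blocks with $\lambda'<\lambda$ are handled by taking adjoints. Thus the $(\lambda',\lambda)$ block of $\sg^{-i-j}\mathcal Y\sg^i$ has norm at most $C\tau^{j\vt}\min(\lambda/\lambda',\lambda'/\lambda)$. Schur's test gives the first claim.

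For \eqref{step}, take $\lambda=\gamma$ and $K_*=(lP_\lambda)^C$, and use $\|X_K[f]L^{-1}\|_{[1]}\le Cl\tau^\vt K^{-c}$ for $K>K_*$.
\end{proof}

\subsection{Regularity in time.}

Let
\[I^\K_{st}=-i\int_s^t\Bigl(\sum_{K\in\K}\Phi_K(r)+\eps e^\K\Bigr)D_r\,dr,\qquad\text{so that}\quad I_{st}=D_t-D_s .\]

\begin{proposition}\label{p:sew}
With $\tau=t-s$,
\begin{equation}\label{hol}
\|\sg^{-1}(D_t-D_s)\|\le C\tau^\vt,\qquad\|\sg^{-2}(D_t-D_s-X_{st}D_s)\|\le C\tau^{2\vt}.
\end{equation}
If $\K=\{K>K_1\}$, then
\begin{equation}\label{tail}
\|\sn^{-3}L^{-1}I^\K_{0t}\|\le CK_1^{-c}.
\end{equation}
\end{proposition}
\begin{proof}
We follow the scheme of \cite{BG,DGHT}. Put
\[\mathcal R^\K_{st}=I^\K_{st}-(X^\K_{st}+\XX^\K_{st})D_s,\qquad\Lambda^\K=\sup_{s<t}\tau^{-3\vt}\|\sg^{-3}\mathcal R^\K_{st}\|.\]
Since $\sigma<\infty$, we have $\|\sn^{-2}\mathcal R^\K_{st}\|=O_\sigma(\tau^2)$, so $\Lambda^\K$ is finite.

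Let $\eta\in(0,1)$. On $\{\sg\tau^\vt\le\eta\}$ use $I_{st}=(X_{st}+\XX_{st})D_s+\mathcal R_{st}$. On the complement use $\|I_{st}\|\le2$. With Proposition \ref{p:driver} this gives
\begin{equation}\label{hol2}
\|\sg^{-1}I_{st}\|\le\tau^\vt(C\eta^{-2}+\eta\Lambda),\qquad\|\sg^{-2}(I_{st}-X_{st}D_s)\|\le\tau^{2\vt}(C\eta^{-2}+\eta\Lambda).
\end{equation}
For $s<r<t$ we have $\XX^\K_{st}=\XX^\K_{sr}+\XX^\K_{rt}+X^\K_{rt}X_{sr}$, and therefore
\[\mathcal R^\K_{st}=\mathcal R^\K_{sr}+\mathcal R^\K_{rt}+X^\K_{rt}(I_{sr}-X_{sr}D_s)+\XX^\K_{rt}I_{sr}.\]
Taking for $r$ the midpoint yields $\Lambda^\K\le2^{1-3\vt}\Lambda^\K+C(\eta^{-2}+\eta\Lambda)$. Since $3\vt>1$, a small fixed $\eta$ gives first $\Lambda\le C$ and then $\Lambda^\K\le C$. Now \eqref{hol} follows from \eqref{hol2}.

For \eqref{tail}, divide $[0,t]$ into $l$ equal intervals. By Lemma \ref{l:uv} and the bound on $\Lambda^\K$, the left side is at most $C(lK_1^{-c}+l^{1-3\vt})$. Choose $l$ of the order of $K_1^{c/2}$.
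\end{proof}

We use this to transfer space-time estimates from the free to the interacting dynamics. Let $\mathfrak h$ be $\mathbb C$ or $L^2(\R^3_k)$, and let $S(t):\mathfrak h\otimes L^2(\R^3_x)\to L^2(\R^3_x)$ be a strongly continuous family of bounded operators. We extend $S(t)$ and $D_t$ by the identity on the other tensor factors.

\begin{lemma}\label{l:tr}
Let $\Psi\in\mathfrak h\otimes\widetilde{\mathcal H}_n$ be a unit vector.
\begin{itemize}
\item[(i)] Suppose $\int_J\|S(t)w\|^2dt\le s(|J|)^2\|w\|^2$ for all intervals $J$. Let $\Pi$ be a joint spectral projection of $\sn$ and $L$ on whose range $\sg\le\gamma$. Then
\[\|S(t)\Pi D_t\Psi\|_{L^2_t}\le s(T)+C\sum_{\tau\in2^{-\mathbb N}T}s(\tau)\,\tau^{-1/2}(\gamma\tau^\vt)^{1.01}.\]
\item[(ii)] Suppose $\|S(t)\|\le b$, and $\|S(t)1_{L>P}w\|_{L^2_t}\le bP^{-c_0}\|w\|$ for all $P\ge1$. Then $\|S(t)\sn^{-1}1_{L>P}D_t\Psi\|_{L^2_t}\le CbP^{-c}$, where $C$ and $c$ depend on $c_0>0$.
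\end{itemize}
\end{lemma}
\begin{proof}
(i) Approximate $\Pi D_t\Psi$ by its values at the left endpoints of the partition of $[0,T]$ into intervals of length $\tau$. Summing the differences of consecutive approximations bounds the left side by $s(T)+\sum_\tau s(\tau)\mathcal V(\tau)$, where
\[\mathcal V(\tau)^2=\sum_{r\in\tau\mathbb Z\cap[0,T)}\|\Pi(D_{r+\tau}-D_r)\Psi\|^2 .\]
With $z=\gamma\tau^\vt$, we must show that $\tau^{1/2}\mathcal V(\tau)\le Cz^{1.01}$. This is trivial if $z\ge1$.

If $z<1$, let $l=\lfloor z^{-1/(2\vt)}\rfloor$. Then $\gamma(l\tau)^\vt\le z^{1/2}$ and $l\tau\le1$. Group the intervals into at most $2/(l\tau)$ blocks, each made of at most $l$ consecutive intervals. In the block that starts at $r_0$, Proposition \ref{p:driver} and \eqref{hol} give
\[\Pi(D_{r+\tau}-D_r)=\Pi X_{r,r+\tau}D_{r_0}+O(z^{3/2}).\]
Applying \eqref{step} to step functions with random signs, we see that the sum over the block of $\|\Pi X_{r,r+\tau}D_{r_0}\Psi\|^2$ is at most $Cz\log^{10}(2l)$. Hence
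\[\tau^{1/2}\mathcal V(\tau)\le Cl^{-1/2}z^{1/2}\log^5(2l)+Cz^{3/2}\le Cz^{1.01},\]
because $\frac12+\frac1{4\vt}=1+\frac1{78}$.

(ii) Let $\pi=1_{P<L\le2P}$. By \eqref{hol}, $\|\sn^{-1}\pi(D_t-D_s)\|\le C|t-s|^\vt\log^5(2P)$. Freezing $D_t$ on intervals of length $\delta=P^{-c_0}$ bounds the contribution of $\pi$ by $Cb(\delta^{-1/2}P^{-c_0}+\delta^\vt\log^5(2P))$. Now sum over dyadic multiples of $P$.
\end{proof}

\subsection{Smoothing and number estimates.}

\begin{proposition}\label{p:kato}
For $\Psi\in L^2(\R^3_k)\otimes\widetilde{\mathcal H}_n$,
\[\int_0^T\Bigl\|\sn^{-1}\int\langle k\rangle^{-\beta}v^\sigma(k)e^{-it\omega}e^{ikx}U_n(t)\Psi(k)\,dk\Bigr\|^2dt\le C\|\Psi\|^2 .\]
\end{proposition}
\begin{proof}
Let $S_K$ be as in Lemma \ref{a:kato}, and let $\Psi_K=K^\beta\langle k\rangle^{-\beta}1_{\operatorname{supp}\varphi_K}\Psi$. Then $\sum_K\|\Psi_K\|^2\le C\|\Psi\|^2$, and the $k$-integral equals $U_d(t)\sum_KK^{-\beta}S_K(t)D_t\Psi_K$. The factor $U_d(t)$ may be dropped by \eqref{H}.

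For dyadic $\nu$ let $\Pi_\nu=1_{\nu\le\sn<2\nu}$, which commutes with $S_K$. By Schur's test it suffices to prove
\begin{equation}\label{schur}
\nu^{-1}K^{-\beta}\|S_K(t)\Pi_\nu D_t\Psi_K\|_{L^2_t}\le C\min\bigl(K^{2\vt}/\nu,\ \nu/K^{2\vt}\bigr)^c\|\Psi_K\| .
\end{equation}
If $\nu\ge K^{2\vt}$, this follows from $\|S_K\|\le CK$ and $1-\beta=2\vt$.

Let $\nu<K^{2\vt}$, so that $K\ge2$. Split at $L=K^{C_1}$, with $C_1$ large. By Lemmas \ref{a:kato} and \ref{l:tr}(ii), the part $L>K^{C_1}$ contributes at most $CK^{-1}\|\Psi_K\|$.

On the other part $\sg\le\gamma:=2\nu+C\log^5K$. Apply Lemma \ref{l:tr}(i) with $s(\tau)=C\min(1,K\tau^{1/2})$. Since $1.01\,\vt<1/2$, the sum is dominated by $\tau\approx K^{-2}$, and the contribution is at most
\[C\nu^{-1}K^{2\vt}(\gamma/K^{2\vt})^{1.01}\|\Psi_K\|\le C(\nu/K^{2\vt})^{1/200}\|\Psi_K\|.\]
This proves \eqref{schur}.
\end{proof}

We now close the induction.

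\begin{thm}\label{t:num}
For every $\mathfrak C\ge1$ there is $T>0$ such that \eqref{H} holds for all $\eps$, all finite $\sigma$ and all $n\le\mathfrak C/\eps$. Moreover, for every $m\in\mathbb Z$ there is $C$ such that
\[\|\sn^me^{-i\frac t\eps H_\sigma}\sn^{-m}1_{N_1\le\mathfrak C}\|\le Ce^{C|t|}\]
for all $t\in\R$, $\eps\in(0,1)$ and $\sigma\in\mathbb N\cup\{\infty\}$.
\end{thm}
\begin{proof}
For $n=1$, \eqref{H} is clear. Assume it for some $n$. Put $\Psi_t=U_n(t)\Psi$ and $\Omega=\sum_{i\le m}\omega(k_i)$. By \eqref{pull} and the Leibniz rule,
\[e^{it\Omega}U_n(-t)\mathbf a^m\Psi_t=\mathbf a^m\Psi-i\eps\sum_{j=1}^n\sum_{i=1}^m\int_0^te^{ir\Omega}\langle k_i\rangle^{-\beta}v^\sigma(k_i)U_n(-r)e^{-ik_ix_j}\mathbf a^{m-1}\Psi_r\,dr,\]
where $\mathbf a^{m-1}$ carries the variables other than $k_i$. By the dual of Proposition \ref{p:kato}, applied to the $j$-th nucleon, each integral has norm at most $CT^{1/2}\sup_r\|\sn\,\mathbf a^{m-1}\Psi_r\|$. Also $\|\sn\,\mathbf a^{m-1}\Psi_r\|^2=\|\mathbf a^{m-1}\Psi_r\|^2+\|\mathbf a^m\Psi_r\|^2$. Consequently
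\begin{equation}\label{boot}
\sup_{0\le t\le T}\|\Psi_t\|_{(m)}\le\|\Psi\|_{(m)}+C_mT^{1/2}\sup_{0\le t\le T}\|\Psi_t\|_{(m)} .
\end{equation}
The suprema are finite for $\Psi\in D(\sn^m)$. Negative times follow by time reversal.

The constant $C_3$ does not depend on $n$ or $T$. Fixing $T$ with $C_3T^{1/2}\le1/2$ therefore completes the induction. For other $m\ge0$, apply \eqref{boot} on shorter intervals and iterate. Negative $m$ follows by duality, and $\sigma=\infty$ by strong convergence of the groups.
\end{proof}

From now on $T$ is given by Theorem \ref{t:num}, so all the estimates of this section hold. The last one will let us test against every $\xi\in\Z$, although only $\mathcal N$ is controlled.

\begin{lemma}\label{l:eq}
Let $\sigma<\infty$, $\Psi\in\mathcal H_n$ with $\eps n\le\mathfrak C$, $\eta\in L^2$ and $0\le t\le T$. Then $\Psi_t=U_n(t)\Psi$ satisfies
\[\bigl|\langle\Psi_t,W(0,e^{-it\omega}\eta)\Psi_t\rangle-\langle\Psi,W(0,\eta)\Psi\rangle\bigr|\le C\|\eta\|_2\|\sn^8\Psi\|^2 .\]
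\end{lemma}
\begin{proof}
Let $g_K(t,x)=\int v_K\eta e^{-it\omega+ikx}dk$ and $S(t)=|g_K(t,x(t))|^{1/2}$. The Weyl operator shifts $\phi(x_j)$ by a function of modulus at most $\sqrt2\eps\sum_K|g_K(t,x_j)|$, and it commutes with functions of $x_j$. Differentiating in $t$, we bound the left side by $C\sum_K\|S(t)D_t\Psi\|_{L^2_t}^2$. By homogeneity we estimate this sum for $\|\eta\|_2=\|\sn^8\Psi\|=1$.

We have $\|S\|^2\le CK$, which suffices for $K=1$. For $K\ge2$ we split $D_t\Psi$ into three parts.

The part $\sn>K^{1/8}$ contributes at most $CK\cdot K^{-2}$, by Theorem \ref{t:num}.

The part $\sn\le K^{1/8}$, $L>K^{C_1}$ contributes at most $CK^{-1}$ if $C_1$ is large. Indeed $\|S(t)w\|^2\le\|w\|\,\|S_K(t)(\eta\otimes w)\|$, so Lemma \ref{a:kato} verifies the hypothesis of Lemma \ref{l:tr}(ii) with $b=CK^{5/4}$.

On the remaining part $\sg\le CK^{1/8}$. We have $\|g_K(t)\|_2\le CK^{-1/2}$. By the $L^{8/3}_tL^4_x$ Strichartz estimate, Lemma \ref{l:tr}(i) applies with $s(\tau)=CK^{-1/4}\tau^{1/8}$. Since $\vt>3/8$, the contribution is at most $CK^{-1/2+1.01/4}$.

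All three bounds are summable in $K$.
\end{proof}

\section{The classical system: rough solutions of the S-KG equations.}\label{s:c}

For $V=0$ and $m_0>0$, global existence and unconditional uniqueness with $L^2$ data are due to Colliander, Holmer and Tzirakis \cite{CHT} and to Pecher \cite{Pe}. We need versions that allow an external potential. Let $A_K$ be $A$ with $\varphi_Kv$ in place of $v$. Plancherel's theorem and the embedding $\dot H^{1/2}\subset L^3$ give
\begin{equation}\label{sob}
\begin{gathered}
\|A\|_3\le C\|\alpha\|_2,\qquad\Bigl\|v\int e^{-ikx}|u|^2dx\Bigr\|_2\le C\|u\|_3^2,\\
\|A_K\|_3\le CK^\beta\|\langle k\rangle^{-\beta}\alpha\|_2,\qquad\|A_K\|_2\le CK^{\beta-1/2}\|\langle k\rangle^{-\beta}\alpha\|_2,
\end{gathered}
\end{equation}
the last one for $K\ge2$.

\begin{proposition}\label{p:flow}
For $z_0\in\Z_\beta$ the system \eqref{skg} has a unique global solution in $C(\R,\Z_\beta)$ with $u\in L^4_{loc}(\R,L^3)$. The flow $\E(t)$ is continuous on $\Z_\beta$, and it restricts to a continuous flow on $\Z$.
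\end{proposition}
\begin{proof}
Write $\alpha(t)=e^{-it\omega}\alpha_0+\tilde\alpha(t)$. By \eqref{sob}, the field generated by the first term is bounded in $L^2+L^3$ by $CB$, where $B=\|\langle k\rangle^{-\beta}\alpha_0\|_2$. On an interval of length $\delta\le T_0$,
\[\|Fu\|_{L^2L^{6/5}}\le\delta^{1/4}\|F\|_{L^\infty L^2}\|u\|_{L^4L^3},\qquad\|Fu\|_{L^{4/3}L^{3/2}}\le\delta^{1/2}\|F\|_{L^\infty L^3}\|u\|_{L^4L^3}.\]
The source of $\tilde\alpha$ has $L^1L^2$ norm at most $C\delta^{1/2}\|u\|^2_{L^4L^3}$. By the Strichartz estimates, Duhamel's map is therefore a contraction for $u\in L^4L^3$ on $[t_0,t_0+\delta]$ as soon as
\begin{equation}\label{loc}
\delta^{1/4}B+\delta^{1/2}\|\tilde\alpha(t_0)\|_2+\delta\|u(t_0)\|_2^2\le c .
\end{equation}
The same estimates, applied to differences, give uniqueness and continuous dependence. The norm $\|u\|_2$ is conserved, since $A$ is real.

We globalize as in \cite{CHT}. For some $B'$ depending only on the data, \eqref{loc} allows $\delta=c(B'+\|\tilde\alpha(t_0)\|_2)^{-2}$. During such a step $\|\tilde\alpha\|_2$ grows by at most
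\[C\delta^{1/2}\|u_0\|_2^2\le C\delta\|u_0\|^2_2\bigl(B'+\|\tilde\alpha(t_0)\|_2\bigr).\]
So $\|\tilde\alpha\|_2$ grows at most exponentially in time. Finally, $\tilde\alpha(t)\in L^2$ shows that $\Z$ is invariant.
\end{proof}

Let $\E_0(t)=e^{-ith}\oplus e^{-it\omega}$. Fix an orthonormal basis $(\xi^i)$ of $\Z'_\beta$ made of the vectors $(\xi_1,0)$, with $\xi_1$ a Hermite function, and of vectors $(0,\xi_2)$ with $\xi_2\in C_0^\infty(\R^3\setminus\{0\})$. The coordinates $\langle\xi^i,z\rangle$ identify $\Z_\beta$ with $\ell^2\subset\mathbb C^{\mathbb N}$. Put $\xi^i_t=\E_0(t)\xi^i$ and
\[\mathcal G(u,\alpha)=-i\Bigl(Au,\ v\int e^{-ikx}|u|^2dx\Bigr).\]

\begin{lemma}\label{l:un}
Let $z_0\in\Z_\beta$, and let $z=(u,\alpha)\in L^2([0,t_1],\Z_\beta)$ with $u\in L^\infty L^2$. Suppose that for almost every $t$ and all $i$,
\[\langle\xi^i_t,z(t)\rangle=\langle\xi^i,z_0\rangle+\int_0^t\langle\xi^i_r,\mathcal G(z(r))\rangle dr .\]
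Then $z(t)=\E(t)z_0$ for almost every $t$.
\end{lemma}
\begin{proof}
By iteration we may assume $t_1\le T_0$. The Hermite functions are total in $\mathcal S$, so in $\mathcal S'$ we have
\[u(t)=e^{-ith}u_0-i\sum_K\int_0^te^{-i(t-r)h}A_Ku\,dr .\]
For each $K$, divide the time axis into intervals of length $\delta=K^{-1/2}$. Call near the part of the integral where $r$ lies in the same interval as $t$ or in the preceding one. Call the rest far; it is absent for $K=1$.

Apply on each interval the Strichartz estimate from $L^2L^{6/5}$ to $L^4L^3$, followed by H\"older's inequality in time. The near part then has $L^2L^3$ norm at most $C\delta^{1/4}\|A_Ku\|_{L^2L^{6/5}}\le CK^{\beta-1/8}$. By the dispersive estimate, the far part has $L^2L^\infty$ norm at most $C\delta^{-1/2}\|A_Ku\|_{L^2L^1}\le CK^{\beta-1/4}$. Thus $u\in L^2(L^3+L^\infty)$. Since $u\in L^\infty L^2$, it follows that $u\in L^2L^3$.

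By \eqref{sob}, the source in the meson equation now lies in $L^1L^2$. Hence $\alpha-e^{-it\omega}\alpha_0\in CL^2$ and $A\in L^\infty(L^2+L^3)$. So $Au\in L^2L^{6/5}+L^2L^{3/2}$, and the Strichartz estimates give $u\in CL^2\cap L^4L^3$. Proposition \ref{p:flow} applies.
\end{proof}

\section{The classical limit.}\label{s:l}

In Subsections \ref{s:int} and \ref{s:tr}, the cutoff $\sigma(\eps)\to\infty$ is finite, and the states are supported in $\{N_1+\mathcal N\le R\}$. We take $\mathfrak C=R+1$ and write $U(t)=e^{-itH_{\sigma(\eps)}/\eps}$. By Theorem \ref{t:num}, all moments of $N_1+\mathcal N$ in $\varrho_\eps(t)$ are bounded uniformly in $\eps$, locally in $t$. We consider $t\ge0$; negative times are symmetric.

\subsection{The integral formula.}\label{s:int}

To each basis vector we associate an operator. For $\xi^i=(\xi_1,0)$ and $\xi^i=(0,\xi_2)$ respectively, it is
\begin{gather*}
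B_i(t)=-i\sum_{K\le\eps^{-1/4}}\int\overline{e^{-ith}\xi_1}(x)\,\phi_K(x)\psi(x)\,dx,\\
B_i(t)=-i\,d\Gamma(f_t),\qquad f_t(x)=\int e^{it\omega}\bar\xi_2\,v^\sigma e^{-ikx}dk .
\end{gather*}
On $\{N_1\le\mathfrak C\}$ the second operator is bounded. In the first, by the proof of \eqref{elem}, the $K$-th term is bounded from $D(\sn^{m+1})$ to $D(\sn^m)$ by
\begin{equation}\label{BK}
C_m(K^{\beta-1/2}+\sqrt\eps K),\qquad m\in\mathbb Z .
\end{equation}
So $B_i(t)$ is bounded between these spaces uniformly in $\eps$.

\begin{lemma}\label{l:int}
Let $\mathcal P(t)$ be a finite product of operators $\mathbf c(\xi^i_t)$ and $\mathbf c^*(\xi^i_t)$. Let $\mathcal P'(t)$ be the sum of the products obtained by replacing one factor with $B_i(t)$ or $B_i(t)^*$ respectively. Then, locally uniformly in $t$ as $\eps\to0$,
\begin{equation}\label{intf}
\Tr[\varrho_\eps(t)\mathcal P(t)]=\Tr[\varrho_\eps\mathcal P(0)]+\int_0^t\Tr[\varrho_\eps(r)\mathcal P'(r)]\,dr+o(1).
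\end{equation}
\end{lemma}
\begin{proof}
For small $\eps$, only the sectors $N_1\le\mathfrak C$ are involved. Put
\[b_i(t)=U(-t)\mathbf c(\xi^i_t)U(t),\qquad\tilde b_i(t)=b_i(0)+\int_0^tU(-r)B_i(r)U(r)\,dr .\]
For meson vectors, $b_i=\tilde b_i$ by \eqref{pull}. For nucleon vectors and $\Psi\in\mathcal H_n$, we have $b_i(t)\Psi=\sqrt{\eps n}\,\langle\xi_1,D_t\Psi\rangle_{L^2_x}$. We apply \eqref{tail} with $K_1=\eps^{-1/4}$, using $\xi_1\in D(L)$. The counterterm of the frequencies $K\le K_1$ is $O(\eps|\log\eps|)$. Hence $\|\sn^{-3}(b_i-\tilde b_i)\|\to0$ uniformly on $[0,T]$.

By Theorem \ref{t:num} and \eqref{BK}, the norms $\|\sn^m(b_i-\tilde b_i)\sn^{-m-3}\|$ are bounded for every $m\in\mathbb Z$. By interpolation they all tend to zero. The group property extends this to bounded time intervals.

We may therefore replace each $b_i$ by $\tilde b_i$ in $U(-t)\mathcal P(t)U(t)$, apply the Leibniz rule, and replace $\tilde b_i$ by $b_i$ again under the integral. The total error is $o(1)$.
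\end{proof}

\subsection{The transport equation and its unique solution.}\label{s:tr}

We use Wigner measures on $\Z_\beta$, defined by \eqref{wig} for $\xi\in\Z'_\beta$. They exist along a subsequence whenever all moments of $N_1+\mathcal N$ are bounded, by the argument of \cite[Theorem 6.2]{AN08}, which we recall. The functions $\xi\mapsto\Tr[\varrho_\eps W(\xi)]$ are equi-Lipschitz on $\Z'_\beta$, and their limits are of positive type. By the theorems of Bochner and Kolmogorov, each limit comes from a probability measure on $\mathbb C^{\mathbb N}$. On finite dimensional subspaces the derivatives of all orders are locally bounded, uniformly in $\eps$. So expectations of products of the $\mathbf c(\xi)$ and $\mathbf c^*(\xi)$ converge to the corresponding moments. Finally $\sum_i\mathbf c^*(\xi^i)\mathbf c(\xi^i)=N_1+\mathcal N$, so the measure is carried by $\ell^2$ and all moments of its norm are finite.

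\begin{proposition}\label{p:loc}
If $\varrho_{\eps_j}$ has the Wigner measure $\mu$ on $\Z_\beta$, then $\varrho_{\eps_j}(t)$ has the Wigner measure $\E(t)_\#\mu$ on $\Z_\beta$.
\end{proposition}
\begin{proof}
It suffices to prove this along a subsequence of any given subsequence.

\emph{Step 1: the measures $\mu_t$.} For a meson vector, $\dot b_i(t)$ is bounded and commutes with $b_i(t)$. Hence $\frac d{dt}\|b_i(t)^l\Psi\|\le Cl\|b_i(t)^{l-1}\Psi\|$. By induction, $\|b_i(t)^l\Psi\|\le(C+Ct)^l$ for unit vectors $\Psi$ in $\{N_1+\mathcal N\le R\}$.

Let $\mu_t$ be any Wigner measure at time $t$, and $\tilde\mu_t=\E_0(-t)_\#\mu_t$. The last bound shows that each meson coordinate is essentially bounded for $\tilde\mu_t$, locally uniformly in $t$. Likewise $N_1\le R$ gives $\|u\|_2^2\le R$ almost everywhere. So $\tilde\mu_t$ is determined by its moments.

The integrand in \eqref{intf} is bounded. By Ascoli's theorem and a diagonal argument, all moments converge for all $t$ along one subsequence, to continuous functions of $t$. Along this subsequence $\varrho_\eps(t)$ has a single Wigner measure $\mu_t$ for every $t$.

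\emph{Step 2: the limit of \eqref{intf}.} We claim that in the limit $B_i(r)$ is replaced by the function $\langle\xi^i_r,\mathcal G(z)\rangle$.

Consider a nucleon vector. By \eqref{BK} and \eqref{sob}, the frequencies $K>K_1$ contribute $O(K_1^{\beta-1/2}+\eps^{1/4})$ on the quantum side, and $O(K_1^{\beta-1/2})$ on the classical side. For small $\eps$ the rest is a quadratic Wick polynomial with a fixed square integrable kernel, supported in $|k|\le2K_1$. Approximate this kernel in $L^2$ by finite sums of products. The error is small uniformly in $\eps$, and the claim reduces to the convergence of moments.

Consider a meson vector. For small $\eps$, the function $f_r$ is Schwartz and independent of $\eps$. Up to $O(\eps)$ we may move $d\Gamma(f_r)$ to the right end of the product. For $r\in[0,T]$ let $\Pi_r=e^{-irh}1_{L\le P}e^{irh}$. Lemma \ref{a:ls} and Lemma \ref{l:tr}(ii), with $S(r)=f_r(x(r))$, give on $\{N_1\le\mathfrak C\}$
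\[\int_0^T\bigl\|\sn^{-1}d\Gamma\bigl(f_r(1-\Pi_r)\bigr)U(r)\Psi\bigr\|^2dr\le CP^{-c}\|\Psi\|^2 .\]
The operator $f_r\Pi_r$ is compact by Rellich's theorem. Approximating it by finite rank operators, we see that $d\Gamma(f_r\Pi_r)$ is replaced in the limit by $\langle u,f_r\Pi_ru\rangle$. Now let $P\to\infty$. The adjoint $d\Gamma(\bar f_r)$ is treated in the same way, and so are later time intervals, by the group property. This proves the claim.

Thus $\tilde\mu_t$ solves the continuity equation on $\mathbb C^{\mathbb N}$ for the vector field with components
\[\langle\xi^i_t,\mathcal G(\E_0(t)z)\rangle,\]
extended by zero outside $\ell^2$. So far the test functions are polynomials in finitely many coordinates and their conjugates. Since the coordinates are essentially bounded, approximation in $C^1$ extends the equation to smooth cylindrical functions. Each component is bounded by $C(1+\|z\|_{\Z_\beta}^2)$, and so is integrable for $d\tilde\mu_tdt$ on bounded time intervals.

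\emph{Step 3: uniqueness.} We use the superposition principle \cite[Theorem 7.1]{AT}. It states that a weakly continuous curve of probability measures on $\R^{\mathbb N}$, which solves the continuity equation for a Borel vector field with integrable components, is the family of time marginals of a probability measure on continuous paths. That measure is concentrated on integral curves of the field.

By Fubini's theorem, almost every such path satisfies the hypotheses of Lemma \ref{l:un}, once $\E_0(t)$ is applied to it. So the path equals $\E_0(-t)\E(t)z_0$ for almost every $t$, and then for every $t$ by continuity of the coordinates. Hence $\mu_t=\E(t)_\#\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}.}

Fix $t$. If $\sigma(\eps)=\infty$, strong convergence of the groups provides a finite cutoff larger than $1/\eps$ that changes $\varrho_\eps(t)$ by at most $\eps$ in trace norm. So we may assume that $\sigma(\eps)$ is finite.

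Let $Q_R=1_{N_1+\mathcal N\le R}$. For large $R$ and small $\eps$ put $\varrho^R_\eps=Q_R\varrho_\eps Q_R/\Tr[\varrho_\eps Q_R]$. By \eqref{AT},
\[\delta_R:=\limsup_{\eps\to0}\|\varrho_\eps-\varrho_\eps^R\|_{\mathcal L^1}\longrightarrow0\qquad(R\to\infty).\]
The evolution preserves this distance, and $\varrho^R_\eps(t)$ satisfies \eqref{AT} by Theorem \ref{t:num}. This proves (i).

Let $\varrho_{\eps_j}\to\mu$. Every subsequence has a further subsequence along which $\varrho^R_{\eps_j}$ has a Wigner measure $\mu^R$ on $\Z_\beta$. The total variation of $\mu-\mu^R$ is at most $\delta_R$. As in \cite[Proposition 2.10]{AN11}, this holds because the anti-Wick quantization of a cylindrical Schwartz function has norm at most the supremum of that function. By Proposition \ref{p:loc}, for $\xi\in\Z'_\beta$,
\[\limsup_j\bigl|\Tr[\varrho_{\eps_j}(t)W(\xi)]-\widehat{\E(t)_\#\mu}(\xi)\bigr|\le2\delta_R .\]
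Letting $R\to\infty$ gives the desired convergence for $\xi\in\Z'_\beta$.

For general $\xi\in\Z$, write $\xi=\xi'+(0,\eta)$ with $\eta=1_{|k|>K}\xi_2$. Then $\xi'\in\Z'_\beta$ and $W(\xi)=W(\xi')W(0,\eta)$. By the Cauchy-Schwarz inequality,
\[\bigl|\Tr[\varrho_{\eps_j}(t)(W(\xi)-W(\xi'))]\bigr|^2\le2\bigl|1-\Tr[\varrho_{\eps_j}(t)W(0,\eta)]\bigr| .\]
Apply Lemma \ref{l:eq} to $\varrho^R_{\eps_j}$ on successive time intervals, using Theorem \ref{t:num}. This yields
\[\limsup_j\bigl|1-\Tr[\varrho_{\eps_j}(t)W(0,\eta)]\bigr|\le2\delta_R+C_{R,t}\|\eta\|_2+\bigl|1-\hat\mu(0,e^{it\omega}\eta)\bigr| .\]
The Fourier transforms of $\mu$ and $\E(t)_\#\mu$ are continuous on $\Z$. Letting first $K\to\infty$ and then $R\to\infty$, we obtain $\varrho_{\eps_j}(t)\to\E(t)_\#\mu$.

By (i), the converse implication follows by applying this result to $\varrho_\eps(t)$ and the time $-t$. This proves (ii), and (iii) is an immediate consequence. \qed

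\subsection{Proof of Theorem \ref{t:cex}.}

Let $\mu_j$ be the law of $(u_0,0)$, where $u_0=\sqrt j\,e^{iqx}\chi(x)/\|\chi\|_2$ and $q$ is uniformly distributed in $[0,\sqrt j]^3$. By Plancherel's theorem,
\[\int|\langle\xi,z\rangle|^2d\mu_j\le Cj^{-1/2}\|\xi\|^2 .\]
Hence $\hat\mu_j(\xi)\to1$ for every $\xi\in\Z$.

Consider the solution with data $(u_0,0)$. For a small constant $c_1$, condition \eqref{loc} holds with $\delta=c_1/j$. The estimates in the proof of Proposition \ref{p:flow} give $\|u(r)-e^{-irh}u_0\|_2\le Cc_1\sqrt j$ for $0\le r\le\delta$. Also $\|e^{-irh}u_0-u_0\|_2\le\delta\|hu_0\|_2\le Cc_1\sqrt j$. So, with $\zeta=\langle x\rangle^{-4}$ and $c_1$ small,
\[\int\zeta|u(r)|^2dx\ge cj\qquad\text{for }0\le r\le c_1/j .\]
The field solves $(\square+m_0^2)A=-|u|^2$ with zero data. The kernel of $\sin(r\omega(p))/\omega(p)$ is $r$ times the uniform probability measure on $\{|x|=r\}$, plus a bounded function supported in $\{|x|\le r\}$. Therefore $\omega(p)^{-1}\sin(r\omega(p))\zeta\ge cr\zeta$ for small $r\ge0$. For small $t>0$ and large $j$ it follows that
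\[-\int\zeta A(t)\,dx\ge c\int_0^t(t-r)\int\zeta|u(r)|^2dx\,dr\ge c't .\]
The left side equals $\Re\langle\xi,z(t)\rangle$ for a fixed $\xi\in\Z$, and it does not converge to $0$ in law. By L\'evy's theorem there is a real multiple $\xi_*$ of $\xi$ such that $\widehat{\E(t)_\#\mu_j}(\xi_*)\not\to1$.

Let $\varrho_{j,\eps}$ be the mixture of coherent states with law $\mu_j$. It contains no mesons, and
\[\Tr[\varrho_{j,\eps}N]=j,\qquad\Tr[\varrho_{j,\eps}W(\xi)]=e^{-\eps\|\xi\|^2/4}\hat\mu_j(\xi).\]
For fixed $j$, Theorem \ref{t:main} applies to this family. Choose $\eps_j\le1/j$ so that $M(\eps_j)\ge j$ and so that $\Tr[\varrho_{j,\eps_j}(t)W(\xi_*)]$ is within $1/j$ of $\widehat{\E(t)_\#\mu_j}(\xi_*)$. The states $\varrho_{j,\eps_j}$ have the stated properties. \qed

\appendix
\section{Estimates on the one-particle propagator.}

All times in this appendix are at most $T_0$ in modulus. The $L^2$ operator estimates extend to Hilbert space valued functions by tensoring with the identity.

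\begin{lemma}\label{a:basic}
\leavevmode
\begin{itemize}
\item[(i)] $e^{-ith}$ preserves $\mathcal S$, and $\|e^{-ith}\|_{L^1\to L^\infty}\le C|t|^{-3/2}$. The Strichartz estimates, including the endpoint, hold locally in time.
\item[(ii)] $\|[x(t),e^{iqx}]\|\le C|t|\langle q\rangle$.
\item[(iii)] $\|p^2w\|+\|\nabla Vw\|\le C\|Lw\|$, $\|Le^{-ith}L^{-1}\|\le C$ and $\|Le^{ikx}L^{-1}\|\le C\langle k\rangle^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is Fujiwara's theorem \cite{Fu}, combined with \cite{KT}.

Part (ii) is a consequence of Egorov's argument. Let $\mathsf x_t(x,\xi)$ be the position component of the Hamiltonian flow of $\xi^2+V$. By \eqref{AV} and Gronwall's lemma, all derivatives of positive order of $\mathsf x_t-x$ are $O(t)$. In the Weyl calculus, the symbol of $i[h,\mathsf x_t^w]-(\partial_t\mathsf x_t)^w$ involves only derivatives of order at least three of $V$ and $\mathsf x_t$. This operator is bounded by the Calder\'on-Vaillancourt theorem, so Duhamel's formula gives $\|x(t)-\mathsf x_t^w\|\le C|t|$. Conjugation by $e^{iqx}$ translates $\xi$ by $q$, and therefore changes $\mathsf x_t^w$ by $O(|t||q|)$ in norm.

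For (iii), let $Q,Q'$ range over $1$, $p_j$ and $\partial_jV$. The commutators $[L,Q]$ and $[h,Q]$ are combinations of the $Q'$ whose coefficients are bounded with all their derivatives. From $\|Q'Qw\|^2\le\langle Qw,LQw\rangle$ it follows that $\sum\|Q'Qw\|$ is equivalent to $\|Lw\|$. This gives the first and third bounds, and Gronwall's lemma gives the second.
\end{proof}

\begin{lemma}\label{a:ls}
Let $\zeta=\langle x\rangle^{-4}$. Uniformly in $y\in\R^3$ and $P\ge1$,
\[\int_0^{T_0}\|\zeta(x(t)-y)^{1/2}1_{L>P}w\|^2dt\le CP^{-1/18}\|w\|^2 .\]
\end{lemma}
\begin{proof}
For $f\in\mathcal S$ let $F(t)=(x(t)-y)f$. Then $\dot F(0)=2pf$ and $\ddot F(t)=-2\nabla V(x(t))f$. Hence $\|\ddot F(t)+2\nabla V(y)f\|\le C\|F(t)\|$.

Let $t_1,t_2,t_3$ be at distance at least $\delta$ from each other, and put $b=\delta^{-2}\max_i\|F(t_i)\|$. Divided differences of $F$ are averages of its derivatives. This gives successively
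\[\sup\|\ddot F\|\le Cb+C\sup\|F\|,\quad\sup\|\dot F\|\le Cb+T_0\sup\|\ddot F\|,\quad\sup\|F\|\le b+T_0\sup\|\dot F\| .\]
For small $T_0$ all three quantities are at most $Cb$. Thus $\|L^{1/2}f\|\le C(b+\|f\|)$.

Put $\zeta_i=\zeta(x(t_i)-y)$, and take $f=\zeta_1\zeta_2\zeta_3g$. By Lemma \ref{a:basic}(ii) and Fourier inversion, the commutators $[x(t_i),\zeta_j]$ are bounded. So $\|F(t_i)\|\le C\|g\|$, and $\|L^{1/2}\zeta_1\zeta_2\zeta_3\|\le C\delta^{-2}$.

The positive operator $\mathcal A=\int_0^{T_0}\zeta(x(t)-y)dt$ therefore satisfies $\|1_{L>P}\mathcal A^3\|\le C(\delta+P^{-1/2}\delta^{-2})$. Choose $\delta=P^{-1/6}$, and use $\langle w,\mathcal Aw\rangle^3\le\langle w,\mathcal A^3w\rangle$ for unit vectors $w$.
\end{proof}

Let $K\ge2$. Let $\kappa$ be a radial function supported in $\operatorname{supp}\varphi_K$, with $|\partial^\iota\kappa|\le C_\iota K^{b-|\iota|}$. For $|t|\le1$ and every $l$, the kernel $G[\kappa](t,x)=\int\kappa e^{-it\omega+ikx}dk$ obeys the standard bound
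\begin{equation}\label{ker}
|G[\kappa](t,x)|\le C_lK^{3+b}(1+K|t|)^{-1}\bigl(1+K\bigl||x|-|t|\bigr|\bigr)^{-l}.
\end{equation}
To see this, absorb $e^{-it(\omega-|k|)}$ in $\kappa$, perform the angular integral, and integrate by parts in $|k|$. The bound applies, uniformly in $\sigma$, to $v_K$ with $b=-1/2$, and to $v_K^2$ and $v_Kv^\sigma$ with $b=-1$.

\begin{lemma}\label{a:kato}
For $F\in L^2(\R^3_k)\otimes L^2(\R^3_x)$ let $S_K(t)F=\int v_Ke^{-it\omega}e^{ikx(t)}F(k)\,dk$. Then $\|S_K(t)\|\le CK$. For $K\ge2$, on $[0,T_0]$,
\[\|S_K(t)F\|_{L^2_t}\le C\|F\|,\qquad\|S_K(t)1_{L>P}F\|_{L^2_t}\le CK^{5/2}P^{-1/36}\|F\| .\]
\end{lemma}
\begin{proof}
The first bound is the Cauchy-Schwarz inequality. Up to unitary factors, $S_K(t)S_K(s)^*$ has the kernel $G[v_K^2](r,x-y)\,e^{-irh}(x,y)$, where $r=t-s$. By \eqref{ker}, $\|G[v_K^2](r)\|_{L^1}\le C(K^{-1}+|r|)$. Hence
\[\|S_K(t)S_K(s)^*\|\le C\min\bigl(K^2,\ K^{-1}|r|^{-3/2}+|r|^{-1/2}\bigr).\]
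The integral of this over $|r|\le1$ is bounded uniformly in $K$, which proves the second bound.

For the third, let $\check F(y)$ be the Fourier transform of $F$ in $k$. Then $S_K(t)F$ is a constant multiple of $\int G[v_K](t,x(t)-y)\check F(y)dy$, and $|G[v_K]|\le CK^{5/2}\zeta$. Therefore
\[\|S_K(t)F\|^2\le CK^5\int\|\zeta(x(t)-y)^{1/2}\check F(y)\|^2dy,\]
and Lemma \ref{a:ls} concludes the proof.
\end{proof}

The next lemma gains a power of $K^2\tau$ in the part of the field that is not due to vacuum fluctuations.

\begin{lemma}\label{a:exch}
Let $K^{-2}<\tau\le T_0$ and $|f|\le1$. Put
\[\mathcal T=\int\mathcal T_k\,a(k)\,dk,\qquad\mathcal T_k=v_K(k)\int_0^\tau f(t)e^{-it\omega}e^{ikx(t)}dt .\]
Then $\|\mathcal T^*w\|^2\le C\tau\|w\|^2+C\tau K^{2\beta}(K^2\tau)^{-1/21}\|\sn w\|^2$.
\end{lemma}
\begin{proof}
We normal order $\mathcal T\mathcal T^*$. The contraction $\eps\int\mathcal T_k\mathcal T_k^*dk$ has norm at most $C\tau$, by Lemma \ref{a:kato}. Let $F(k)=1_{|k|\le2K}a(k)w$, so that $\|F\|\le CK^\beta\|\sn w\|$. The normal ordered part is bounded by $\iint|\mathcal E(t,s)|\,dtds$, where
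\[\mathcal E(t,s)=\iint v_K(k)v_K(k')e^{-it\omega(k)+is\omega(k')}\bigl\langle F(k'),e^{ikx(t)}e^{-ik'x(s)}F(k)\bigr\rangle dkdk' .\]
We estimate $\mathcal E$ in two ways. First,
\[\mathcal E(t,s)=\iint e^{-i(t-s)h}(x,y)\,\langle F_1(x,y),F_2(x,y)\rangle\,dxdy,\]
with
\begin{align*}
F_1(x,y)&=\int v_K(k')e^{-is\omega(k')+ik'y}\bigl(e^{-ith}F(k')\bigr)(x)\,dk',\\
F_2(x,y)&=\int v_K(k)e^{-it\omega(k)+ikx}\bigl(e^{-ish}F(k)\bigr)(y)\,dk .
\end{align*}
By Plancherel's theorem both functions have $L^2_{x,y}$ norm at most $CK^{-1/2}\|F\|$. Hence
\begin{equation}\label{E1}
|\mathcal E(t,s)|\le CK^{-1}|t-s|^{-3/2}\|F\|^2 .
\end{equation}

Second, tile $\{|k|\le2K\}$ by cubes $Q$ of side $\ell\in[1,K]$ and centre $k_Q$. By Lemma \ref{a:basic}(ii) and Duhamel's formula, $\|[e^{iqx(t)},e^{-ik'x(s)}]\|\le C|k'||t-s|\langle q\rangle$. So for $k\in Q$,
\[e^{ikx(t)}e^{-ik'x(s)}=\bigl(e^{ik_Qx(t)}e^{-ik'x(s)}e^{-ik_Qx(t)}\bigr)e^{ikx(t)}+O(\ell K|t-s|).\]
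The operator in parentheses is unitary and does not depend on $k\in Q$. Therefore
\begin{equation}\label{E2}
|\mathcal E(t,s)|\le C\ell K^3|t-s|\,\|F\|^2+CK\|F\|\sum_Q\|S_K(t)1_QF\| .
\end{equation}
By Lemma \ref{a:kato}, $\sum_Q\int_0^\tau\|S_K(t)1_QF\|dt\le C\tau^{1/2}(K/\ell)^{3/2}\|F\|$.

Use \eqref{E1} for $|t-s|>bK^{-2}$ and \eqref{E2} otherwise. With $\Theta=K^2\tau$ we get
\[\iint|\mathcal E|\,dtds\le C\tau\bigl(b^{-1/2}+b^2\ell/K+b\,\Theta^{-1/2}(K/\ell)^{3/2}\bigr)\|F\|^2 .\]
Choose $b=\Theta^{2/21}$ and $\ell=Kb^{-5/2}$. Then $\ell\ge1$ because $\Theta\le K^2$, and each of the three terms equals $\Theta^{-1/21}$.
\end{proof}

The last lemma controls the retarded field of the other nucleons, whatever their motion.

\begin{lemma}\label{a:cone}
For $K\ge2$, uniformly in $y\in\R^3$,
\[\Bigl\|\int_0^{T_0}\bigl|G[v_Kv^\sigma]\bigr|(t,x(t)-y)\,dt\Bigr\|\le C\log^3(2K).\]
\end{lemma}
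\begin{proof}
For $0<\delta\le R\le1$, let $\Sigma_t$ be the projection on $\{||x(t)-y|-t|\le\delta\}$. We claim that
\begin{equation}\label{shell}
\Bigl\|\int_0^{\min(R,T_0)}\Sigma_t\,dt\Bigr\|\le CR\delta\log^2(2/\delta).
\end{equation}

This implies the lemma. Indeed, take a dyadic $R\in[1/K,1]$, and let $t\in[R/2,R]$, or $t\in[0,R]$ if $R=1/K$. By \eqref{ker}, the integrand is at most $C(K/R)\sum_\delta(K\delta)^{-4}\Sigma_t$, where $\delta\ge1/K$ is dyadic. For $\delta\le1$ apply \eqref{shell} with $\max(R,\delta)$ in place of $R$. For $\delta>1$ use $\Sigma_t\le1$. Each $R$ then contributes at most $C\log^2(2K)$.

By the $TT^*$ argument and Schur's test, the left side of \eqref{shell} is at most $\sup_s\int\|\Sigma_s\Sigma_t\|dt$. Since $\|\Sigma_s\Sigma_t\|\le1$, it suffices to prove that, with $r=|t-s|$,
\begin{equation}\label{ss}
\|\Sigma_s\Sigma_t\|\le C\frac{R\delta}r\log(2/\delta).
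\end{equation}
The shells have volume at most $CR^2\delta$. So the dispersive estimate gives $\|\Sigma_s\Sigma_t\|\le CR^2\delta r^{-3/2}$, which proves \eqref{ss} for $r\ge R^2$.

Let $r<R^2$. By contraction, the equation $\ddot{\mathsf y}=-2\nabla V(\mathsf y)$ has a solution with $\mathsf y(s)=\mathsf y(t)=y$. For $f\in\mathcal S$, the function $F=(x(\cdot)-\mathsf y(\cdot))f$ satisfies $\|\ddot F\|\le C\|F\|$. For small $T_0$ this implies
\[\|\dot F(s)\|+\|\dot F(t)\|\le Cr^{-1}\bigl(\|F(s)\|+\|F(t)\|\bigr).\]
Put $\chi_s=\chi((x(s)-y)/2R)$ and $\Lambda_s=1+(r/R)|2p(s)-\dot{\mathsf y}(s)|$, and similarly at time $t$. Take $f=\chi_s\chi_tg$. By Lemma \ref{a:basic}(ii), $\|[x(t),\chi_s]\|\le Cr/R\le CR$. Thus $\|F(s)\|+\|F(t)\|\le CR\|g\|$, which gives $\|\Lambda_s\chi_s\chi_t\|\le C$. By symmetry $\|\chi_s\chi_t\Lambda_t\|\le C$, and by interpolation
\[\|\Lambda_s^{1/2}\chi_s\chi_t\Lambda_t^{1/2}\|\le C .\]

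The integral of $|w|^2$ over any sphere is at most $2\|w\|\,\|(p-\xi)w\|$, for every $\xi\in\R^3$. Hence
\[\|\Sigma_s\Lambda_s^{-1/2}1_{2^i\le\Lambda_s<2^{i+1}}\|^2\le C\min(R\delta/r,\ 2^{-i}).\]
Summing over $i$, and using $R\delta/r\ge\delta$, we get $\|\Sigma_s\Lambda_s^{-1/2}\|^2\le C(R\delta/r)\log(2/\delta)$. The same holds at time $t$. Since $\Sigma_s\Sigma_t=\Sigma_s\chi_s\chi_t\Sigma_t$, this proves \eqref{ss}.
\end{proof}

\end{document}
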